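# Coherent Forward Scattering Peak at Criticality without the Diagonal Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In critical Floquet systems, the coherent forward scattering (CFS) peak is predicted to follow the spectral form factor, with corrections governed by the multifractal dimension $D_2$. This prediction rests on an uncontrolled diagonal approximation and on assumed multifractal scaling. We prove it without either assumption for the Ruijsenaars-Schneider ensemble, for generic launch positions and times. We first show, for any kick operator, that the return probability bounds the error of the diagonal approximation. We then prove that in this ensemble the return probability and the inverse participation ratio decay algebraically, so that $D_2>0$ at every non-integer coupling. We also obtain an exact formula for the contrast one grid step from the tip of the peak, and exhibit a launch for which the prediction fails.

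***Introduction.*** The CFS peak is an interference effect that survives disorder averaging when a wave is localized [1] or critical [2]. In kicked systems it appears in position space [3], and it has been observed with cold atoms [4].

Martinez, Lemarié, Georgeot, Miniatura and Giraud [5] argued that, for multifractal Floquet states in dimension $N$, the height of the peak equals the form factor up to a correction of order $N^{-D_2}$. They assumed that eigenvector phases are independent of the moduli, that eigenvectors decouple from eigenvalues, and that eigenvector correlations obey multifractal scaling. Their later theory [6] writes the height as the form factor minus the return probability. It still rests on the first assumption, known as the diagonal approximation, and on the third. For singular kicks, the analytical support for multifractal scaling comes from perturbation theory [7] and sigma-model expansions [8].

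In this Letter we replace these assumptions by two theorems. Theorem 1 justifies the diagonal approximation for any random-phase Floquet operator whose return probability decays algebraically, provided the wave is launched at a generic position and a generic phase of the drive. Theorem 2 proves this decay in the model of Ref. [5], at fixed coupling and with no small parameter. To our knowledge, even the positivity of $D_2$ in that model had not been proved. The longer proofs are in the Supplemental Material.

***The Ruijsenaars-Schneider (RS) model.*** We consider Floquet operators $U=e^{i\phi}W$ in the momentum basis $|p\rangle$, $0\le p<N$. The kick $W$ is a fixed unitary, and $\phi$ is diagonal with independent uniform entries $\phi_p$. The disorder average is denoted $\mathbb E$. The eigenvectors are $\varphi_\alpha$, with eigenvalues $e^{i\omega_\alpha}$. Position states are defined for real $x$ by $\langle x|p\rangle=e^{ipx}/\sqrt N$.

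The RS model [9] has a sawtooth kick,
$$W_{pq}=\frac1N\,\frac{1-e^{2\pi ia}}{1-e^{2\pi i(q-p+a)/N}} .\tag{1}$$
Put $Z=e^{2\pi i\hat p/N}$, $\gamma=2\pi a/N$ and $|e\rangle=|x=0\rangle$. Equation (1) and $W|e\rangle=|e\rangle$ give the known rank-one relation [9,10]
$$ZU-e^{i\gamma}UZ=(1-e^{2\pi ia})\,ZU|e\rangle\langle e| .\tag{2}$$
For $0<a<1$, it forces all quasi-energies to be at least $\gamma$ apart [9,10].

Below, $c$ and $C$ are positive constants that may change from line to line. In statements about the RS model they may depend on $a$, but never on $N$.

***The CFS contrast for a general launch.*** Launch the wave at position $x_0$, a time $s$ before a kick, and detect it at $x_0+\xi$ after $t$ full periods. The extra free flight conjugates the Floquet operator, so the contrast is
$$\Lambda(\xi,t;x_0,s)=N\,\mathbb E\big|\langle x_0+\xi|e^{is\hat p^2/2}U^te^{-is\hat p^2/2}|x_0\rangle\big|^2-1 .\tag{3}$$
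References [5,6] take $s=0$. We call $(x_0,s)\in[0,2\pi)\times[0,4\pi)$ a *launch*, and give launches the uniform probability measure. A statement that holds for most launches also holds for most launches with $0\le s\le1$.

Define
$$K_\xi(t)=\frac1N\mathbb E\big|\mathrm{tr}\,(e^{i\xi\hat p}U^t)\big|^2,\qquad P(t)=\frac1N\sum_p\mathbb E|(U^t)_{pp}|^2 .$$
Here $K=K_0$ is the form factor and $P$ is the return probability. We also use the time average
$$\langle f\rangle_T=\tanh\frac1{2T}\sum_{t\in\mathbb Z}e^{-|t|/T}f(t),\qquad R(T)=\max_p\big\langle\mathbb E|(U^t)_{pp}|^2\big\rangle_T .$$
A tilde denotes the plain average over $\Delta T$ consecutive times in $[T,2T]$.

**Theorem 1.** *Let $W$ be any unitary, $\xi$ real and $T\ge2$.*

*(a) The average of $\Lambda$ over launches is exactly*
$$\overline\Lambda(\xi,t)=K_\xi(t)-P(t).\tag{4}$$

*(b) For every $\nu>0$, the variance of $\widetilde\Lambda$ over launches obeys*
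$$\mathrm{Var}\,\widetilde\Lambda\le C_\nu N^\nu\,(T/\Delta T)^2\,R(T)^{1/5}.\tag{5}$$

*(c) Let $\Lambda^\sigma$ be the average of $\Lambda$ over $x_0$ and over $s$ in any interval of length $\sigma$. Then*
$$\frac1T\sum_{1\le t\le T}\big|\Lambda^\sigma-\overline\Lambda\big|\le\frac C\sigma\,R(T)\ln\frac2{R(T)} .\tag{6}$$

Equation (4) is the formula obtained in Ref. [6] within the diagonal approximation. Equations (5) and (6) bound its error.

*Proof.* Let $M_{pqp'q'}=\mathbb E[(U^t)_{pq}(U^t)_{p'q'}^*]$. Then
$$1+\Lambda=\frac1N\sum_{p,q,p',q'}M_{pqp'q'}\,e^{i\xi(p-p')}e^{ijx_0+iQs/2},$$
with $j=p-q-p'+q'$ and $Q=p^2-q^2-p'^2+q'^2$. The functions $e^{ijx_0+iQs/2}$ are orthonormal on the set of launches. We count quadruples with given $(j,Q)$, as in the periodic Strichartz estimates of Zygmund and Bourgain [11], using
$$2(q'-p')(q'-q)=Q+j^2-2jp.\tag{7}$$

If $j=Q=0$, then either $(p',q')=(p,q)$, or $q=p$ and $q'=p'$. These two families contribute $1$ and $K_\xi$, and their intersection contributes $P$. This proves (a).

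If $(j,Q)\ne(0,0)$, the right side of (7) vanishes for at most one $p$, which gives at most $2N$ quadruples. Every other $p$ gives at most $C_\nu N^\nu$ quadruples, by the divisor bound. The Parseval and Cauchy-Schwarz relations then yield
$$\mathrm{Var}\,\widetilde\Lambda\le C_\nu N^{\nu-1}\sum|\widetilde M_{pqp'q'}|^2.$$
Section B of the Supplemental Material proves
$$\sum|\widetilde M_{pqp'q'}|^2\le CN\Big(\frac T{\Delta T}\Big)^2R(T)^{1/5},\qquad \big\langle\mathbb E|(U^t)_{pq}|^2\big\rangle_T\le R(T).\tag{8}$$
The first bound gives (b).

For (c), averaging over $x_0$ turns $1+\Lambda$ into
$$\frac1N\sum_k\mathbb E\Big|\sum_p(U^t)_{p,p+k}\,e^{ip(\xi-sk)}\Big|^2 .$$
The term $k=0$ is $K_\xi$. For $k\neq0$, the angle $\xi-sk$ winds $\sigma|k|/2\pi$ times around the circle, so its density is uniform up to a relative error $2\pi/(\sigma|k|)$. With that error, the term equals $P_k=N^{-1}\sum_p\mathbb E|(U^t)_{p,p+k}|^2$. Hence
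$$|\Lambda^\sigma-\overline\Lambda|\le\frac{2\pi}\sigma\sum_{k\ne0}\frac{P_k}{|k|}.$$
Use $\langle P_k\rangle_T\le R$ for $|k|\le1/R$, and $\sum_kP_k=1$ for the other terms. ∎

***Stationary contrast and positivity of $D_2$.*** To apply Theorem 1 we need the decay of $R$.

**Theorem 2.** *Consider the RS model with non-integer $a>0$. There are $c,C>0$ such that, if $\Pi$ projects on $\ell\le c\min(T,N)$ consecutive momenta,*
$$\frac1\ell\big\langle\mathbb E|\mathrm{tr}\,\Pi U^t|^2\big\rangle_T\le C\Big(\frac\ell{\min(T,N)}\Big)^c .\tag{9}$$
*In particular, $R(T)\le C\min(T,N)^{-c}$.*

The proof is in Sec. C. Its guiding picture is Levitov's [12], in which a state spreads by a finite factor at each scale. We derive this spreading from a local form of Eq. (2), without expanding in resonances.

From now on let $0<a<1$, so that the spectrum is simple. Sending $T\to\infty$ in (9) bounds the mean inverse participation ratio:
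$$I_2=\frac1N\mathbb E\sum_{\alpha,p}|\varphi_\alpha(p)|^4\le CN^{-c}.\tag{10}$$
Thus $D_2=\liminf_N(-\ln I_2/\ln N)$ is positive. The same holds for every $D_q$ with $q>1$, since $I_q\le I_2^{\min(1,q-1)}$.

Let $\Lambda_\infty$ be the infinite-time average of the contrast. Equation (4) gives
$$\overline\Lambda_\infty(0)=1-I_2 ,\tag{11}$$
which is the stationary law of Ref. [5]. By (5) and Chebyshev's inequality, $|\Lambda_\infty(0)-1|\le CN^{-c}$ for every launch outside a set of measure $CN^{-c}$.

The peak is also narrow. Put $\xi_n=2\pi n/N$. Parseval's identity and the cyclic invariance of the ensemble give
$$\frac1N\sum_{n \bmod N}\Big|\sum_{p<\ell}e^{ip\xi_n}\Big|^2K_{\xi_n}(t)=\mathbb E|\mathrm{tr}\,\Pi U^t|^2 .$$
The squared sum is at least $4\ell^2/\pi^2$ when $|\xi_n|\le\pi/\ell$. For $m\le N/2$, take $\ell=\lfloor N/2m\rfloor$ in (9). Whenever $\xi_m\min(T,N)\ge C$, this gives
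$$\frac1m\sum_{|n|\le m}\langle K_{\xi_n}\rangle_T\le C\,[\xi_m\min(T,N)]^{-c}.\tag{12}$$
On average, the wings therefore decay at least algebraically beyond the width $1/\min(T,N)$.

The profile of Ref. [5] has a fitted amplitude. Its value one grid step from the tip can be computed exactly. By (4),
$$\overline\Lambda_\infty(\xi_1)+I_2=\frac1N\,\mathbb E\sum_\alpha|Z_{\alpha\alpha}|^2,$$
where $Z$ is written in the eigenbasis of $U$. Equation (2) shows that in this basis $Z$ has the Cauchy form
$$Z_{\alpha\beta}=\frac{u_\alpha v_\beta}{e^{i\omega_\beta}-e^{i(\omega_\alpha+\gamma)}} .$$
This is Ruijsenaars' self-duality [10]. The denominators are almost surely nonzero, since their product is a polynomial in the $e^{i\phi_p}$ that does not vanish at $\phi_p=2\pi p/N$, where the levels are equally spaced.

Evaluating $|Z_{\alpha\alpha}|^2=Z_{\alpha\alpha}(Z^{-1})_{\alpha\alpha}$ with Cauchy's determinant formula, we find
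$$\overline\Lambda_\infty(\xi_1)=\frac1N\mathbb E\sum_\alpha\prod_{\beta\ne\alpha}\Big(1-\frac{\sin^2(\gamma/2)}{\sin^2[(\omega_\alpha-\omega_\beta)/2]}\Big)-I_2 .\tag{13}$$

To evaluate (13), and only here, we take as input the level statistics used in Ref. [5]. As $N\to\infty$, the unfolded spacings are independent copies of $a+Y$, with $Y$ exponential of mean $1-a$. Reference [9] derives this law for the full Lax ensemble and confirms it numerically for (1).

The minimal spacing makes the product converge uniformly, and the levels on the two sides of $\omega_\alpha$ give independent factors. Let $S_j$ be the unfolded distance to the $j$th level on one side, with $S_0=0$, and let $f(y)=1-a^2/y$. Then
$$(1-a^2/y^2)\,f(y+a)=f(y)-(1-a)f'(y).$$
At $y=y_0+Y$, the right side has mean $f(y_0)$. So $f(S_n+a)\prod_{1\le j\le n}(1-a^2/S_j^2)$ is a bounded martingale with mean $f(a)=1-a$. It follows that
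$$\lim_{N\to\infty}\overline\Lambda_\infty(\pm2\pi/N)=(1-a)^2 .\tag{14}$$
This is the level compressibility $\chi$, which can therefore be read from the *stationary* peak. The drop $2a-a^2$ from the tip agrees, at first order in $a$, with the perturbative profile of Ref. [5] averaged over $x_0$.

***Time dynamics of the CFS peak and the form factor.*** Theorems 1 and 2 have three dynamical consequences.

(i) Fix $\delta>0$. There is $c'>0$ such that, for large $N$, $T\ge N^\delta$ and $\Delta T\ge TN^{-c'}$,
$$\big|\widetilde\Lambda(\xi;x_0,s)-\widetilde K_\xi\big|\le N^{-c'}\tag{15}$$
for every launch outside a set of measure $N^{-c'}$. This follows from (5), (9) and $\widetilde P\le C(T/\Delta T)R$. At fixed $\tau=2\pi t/N$, the peak height thus follows the form factor, with a resolution $\Delta\tau\to0$ and with no average over launches.

(ii) For $T\le N$ and $\sigma\le1$, Eqs. (4), (6) and (9) give
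$$\frac1T\sum_{1\le t\le T}|\Lambda^\sigma(\xi,t)-K_\xi(t)|\le\frac C\sigma\,T^{-c}.\tag{16}$$
The bound is uniform in $N$, so it covers the limit $N\to\infty$ at fixed time. After averaging over $x_0$ and over an arbitrarily small timing jitter, the contrast has the same time-averaged plateau as the form factor. The further identification $\chi=1-D_1$ is the relation proposed by Bogomolny and Giraud [13], which we neither use nor prove.

(iii) The finite-size correction is of order $I_2$ at finite $\tau$ as well. For frequencies $\omega_\alpha$ that are at least $2\pi d$ apart, the Montgomery-Vaughan inequality [14] implies that $\sum_t|\sum_\alpha c_\alpha e^{i\omega_\alpha t}|^2$, summed over $\Delta T$ consecutive times, differs from $\Delta T\sum|c_\alpha|^2$ by at most $d^{-1}\sum|c_\alpha|^2$. Take $c_\alpha=|\varphi_\alpha(p)|^2$ and $d=a/N$. For $\Delta T\ge2N/a$,
$$\tfrac12I_2\le\widetilde K-\widetilde{\overline\Lambda}(0)\le\tfrac32I_2 .\tag{17}$$
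This is the $N^{-D_2}$ law of Ref. [5], for the launch-averaged contrast at this time resolution.

Some condition on the launch is necessary. Take $x_0=s=0$, so that the wave starts on the discontinuity of the kick. Equation (2) implies
$$\frac{\det(1-ze^{i\gamma}U)}{\det(1-zU)}=1+(1-e^{2\pi ia})\sum_{t\ge1}z^t\langle e|U^t|e\rangle .$$
The trace $\mathrm{tr}\,U^t$ has mean zero and changes by at most $2t$ when one phase changes. At fixed $t$, all its $L^m$ norms are therefore $O(\sqrt N)$. Comparing coefficients of $z^t$ gives $(1-e^{2\pi ia})\langle e|U^t|e\rangle=-i\gamma\,\mathrm{tr}\,U^t+O(1/N)$ in root mean square. Hence
$$\Lambda(0,t;0,0)=\Big(\frac{\pi a}{\sin\pi a}\Big)^2K(t)-1+O(N^{-1/2}).\tag{18}$$
Equation (A2) below, with $X=1$, bounds a time average of $K$ by one. For $a\le0.4$, the contrast (18) thus lies on average at least $1/4$ below the form factor.

***Conclusion.*** We have proved that, for generic launches, the CFS peak of the RS model follows the form factor and saturates at one, with algebraically small errors. The proof also shows that $D_2>0$ at every non-integer coupling. Theorem 1 extends the form-factor law to any random-phase kicked system whose return probability decays algebraically.

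Three questions remain open. Our exponent $c$ is only a lower bound on $D_2$. We have not shown that the wings decay with exactly the exponent $D_2$. Our estimates also do not decide the single launch time $s=0$ at generic $x_0$, although (16) applies to arbitrarily short intervals around it.

## Supplemental Material

For $|z|=r<1$, put
$$G=(1-zU)^{-1},\qquad\rho=G+G^\dagger-1=(1-r^2)G^\dagger G\ge0 .$$
We write $\|\cdot\|$ for the vector or operator norm and $\|\cdot\|_2$ for the Hilbert-Schmidt norm.

### A. Dependence on one phase

This section holds for any $W$. It is a form of rank-one spectral averaging [15].

Fix $p$ and let $\zeta=e^{i\phi_p}$. Let $G^\circ$ be $G$ with $\zeta$ replaced by zero, and put
$$f=G^\circ|p\rangle,\qquad h^\dagger=\langle p|WG^\circ,\qquad\theta=z\langle p|WG^\circ|p\rangle .$$
The rank-one resolvent formula gives $G=G^\circ+z\zeta fh^\dagger/(1-\theta\zeta)$ and $G|p\rangle=f/(1-\theta\zeta)$.

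Let $D^\circ$ be $e^{i\phi}$ with its $p$th entry set to zero. Taking norms in $f=|p\rangle+zD^\circ Wf$ and $h^\dagger=(\langle p|+zh^\dagger D^\circ)W$ gives
$$(1-r^2)\|f\|^2=(1-r^2)\|h\|^2=1-|\theta|^2 .$$
Therefore
$$G=G^\bullet+\frac z{1-r^2}\,w(\zeta)\,\hat f_p\hat h_p^\dagger,\qquad w(\zeta)=\frac{\zeta-\theta^*}{1-\theta\zeta},\qquad\rho_{pp}=\frac{1-|\theta|^2}{|1-\theta\zeta|^2}.\tag{A1}$$
The matrix $G^\bullet$ and the unit vectors $\hat f_p=f/\|f\|$, $\hat h_p=h/\|h\|$ do not depend on $\phi_p$. We have $|w|=1$, and $\rho_{pp}$ has mean one over $\phi_p$.

The Taylor coefficients of $w$ obey $\sum_nn|w_n|^2=1$. For a fixed matrix $X$, expand $\mathrm{tr}\,XG=\sum_{\mathbf n}c_{\mathbf n}e^{i\mathbf n\cdot\phi}$. The term $z^t\mathrm{tr}\,XU^t$ is the part of total degree $t$. Compute $\sum_p\sum_{\mathbf n}n_p|c_{\mathbf n}|^2$ once by total degree and once by (A1). This gives
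$$\sum_{t\ge1}b_t\,\mathbb E|\mathrm{tr}\,XU^t|^2=\sum_p\mathbb E|\hat h_p^\dagger X\hat f_p|^2,\qquad b_t=(1-r^2)^2\,t\,r^{2t-2},\tag{A2}$$
with $\sum_tb_t=1$.

### B. Proof of Eq. (8)

Let $\mathcal R_T(u,v)=\langle\mathbb E|u^\dagger U^tv|^2\rangle_T$. At $z=e^{-1/2T}$ we have $\rho=\sum_tz^{|t|}U^t$. Since the overall phase of $U$ is uniform,
$$\mathcal R_T(u,v)=\tanh(1/2T)\,\mathbb E|u^\dagger\rho v|^2 .$$
Positivity of $\rho$ gives $\mathcal R_T(u,v)^2\le\mathcal R_T(u,u)\mathcal R_T(v,v)$, which proves the second bound in (8). It also shows that $\mathcal R_T(u,u)^{1/4}$ obeys the triangle inequality in $u$. Moreover, $\mathcal R_T(u,u)$ decreases with $T$, because
$$\langle e^{i\omega t}\rangle_T=\big[1+\sin^2(\omega/2)/\sinh^2(1/2T)\big]^{-1}.$$

We claim that for all unit vectors $u,v$,
$$\mathcal R_T(u,v)\le CR(T)^{1/5}.\tag{B1}$$
Put $\eta=R(T)^{1/5}$. Since $R(T)\ge\tanh(1/2T)$ and $T\ge2$, we have $1/\eta\le T$. Split $u=u'+u''$, where $u'$ keeps the entries of modulus at most $\eta$.

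A monomial $e^{i\mathbf n\cdot\phi}$ occurs in $(U^tu')_p$ only if $n_p\ge1$, and hence for at most $t$ values of $p$. Applying Cauchy-Schwarz to each monomial gives $\mathbb E|u'^\dagger U^tu'|^2\le t\eta^2$ for $t\ge1$. Thus $\mathcal R_T(u',u')\le\mathcal R_{1/\eta}(u',u')\le3\eta/2$.

The vector $u''$ has $\sum_p|u''_p|\le1/\eta$, so $\mathcal R_T(u'',u'')\le R/\eta^4=\eta$. This proves (B1).

Now take $r=e^{-1/T}$ in (A2). Then $b_t\ge c/T$ on $[T,2T]$, and $b_t\le CT^{-1}e^{-t/T}$ for all $t$. With $U'$ an independent copy of $U$,
$$\sum|\widetilde M|^2\le C\Big(\frac T{\Delta T}\Big)^2\sum_{t,t'}b_tb_{t'}\,\mathbb E|\mathrm{tr}\,U'^{-t'}U^t|^2 .$$
Apply (A2) with $X=U'^{-t'}$, and then apply (B1) to $U'$ with $\hat f_p,\hat h_p$ held fixed. The double sum is at most $CNR^{1/5}$. ∎

### C. Proof of Theorem 2

By cyclic invariance, let $\Pi$ project on $0\le p<\ell$. The parameter $\varepsilon>0$ will be chosen small, depending only on $a$. Constants do not depend on $\varepsilon$ until Step 4.

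**Step 1: a local rank-one relation.** Given $g\in[\gamma,\varepsilon]$, choose $\beta\in[0,1)$ with $\gamma(1+\beta)/(1-\beta)=g$. Define
$$b(v)=\frac{v-\beta}{1-\beta v},\qquad B=b(Z),\qquad\psi_p=\int_0^\gamma|b'(e^{iu}Z_{pp})|\,du .$$
Then $B$ is a diagonal unitary and $b(e^{i\gamma}Z)=e^{i\psi}B$. The identity
$$BU-Ub(e^{i\gamma}Z)=(1-\beta^2)(1-\beta Z)^{-1}(ZU-e^{i\gamma}UZ)(1-\beta e^{i\gamma}Z)^{-1}$$
and Eq. (2) show that $Ue^{i\psi}-BUB^{-1}$ has rank one.

On the unit circle, $|b'|=(g/\gamma)[1-\beta|1-b|^2/(1+\beta)^2]$. With $E=e^{i\psi}-1$, this gives
$$0<\psi_p\le g,\qquad|1-B_{pp}|\le gp/a,\qquad|E_{pp}-ig|\le g\,(|1-B_{pp}|+g).\tag{C1}$$
Also, $|b'(e^{iu})|=\sum_n\beta^{|n|}e^{inu}$ and $\beta^N\le e^{-4\pi a/g}$. Hence $\Psi=\mathrm{tr}\,\psi=2\pi a+O(e^{-4\pi a/\varepsilon})$.

For $0\le\mu\le1$, let $G_\mu,\rho_\mu$ be the matrices $G,\rho$ of $Ue^{i\mu\psi}$. Define
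$$F(z)=\ln\frac{\det(1-zUe^{i\psi})}{\det(1-zU)}=-i\int_0^1\mathrm{tr}\,\psi(G_\mu-1)\,d\mu,\qquad\Delta=G_1-BGB^{-1}.\tag{C2}$$
For $z\ne0$, the matrix $\Delta$ has rank one.

We have $(1-r^2)G=1+z\,\mathcal U$, where $\mathcal U=(U-z^*)(1-zU)^{-1}$ is unitary. If two unitaries differ by rank one, the norm of their difference equals the distance between their determinants. The ratio of the determinants is here $e^{i\Psi-2i\,\mathrm{Im}F}$, so
$$\|\Delta\|=\frac{2r}{1-r^2}\Big|\sin\Big(\frac\Psi2-\mathrm{Im}F\Big)\Big|,\qquad\mathrm{tr}\,\Delta=-zF'(z).\tag{C3}$$
The sine never vanishes in the disc and $F(0)=0$, so $|\mathrm{Im}F|<\pi$. By (C2), for every realization,
$$\int_0^1\mathrm{tr}\,\psi\rho_\mu\,d\mu=\Psi-2\,\mathrm{Im}F\le C.\tag{C4}$$

**Step 2: spreading at one scale.** Take $z=r=e^{-y}$, and put
$$\varrho(y)=\mathrm{tr}\,\Pi\rho,\quad n=\|G\Pi\|_2,\quad A_1=\frac{G\Pi}n,\quad A_2=\frac{(GU)^\dagger\Pi}n,\quad\kappa=|\mathrm{tr}\,A_2^\dagger A_1| .$$
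Both $A_i$ have unit Hilbert-Schmidt norm, so $\kappa\le1$. From $\varrho=(1-r^2)n^2$ and $\partial_yG=-rGUG$,
$$|\partial_y\ln\varrho|\le\kappa/\sinh y.\tag{C5}$$

**Lemma.** *Let $\varepsilon$ be small, $\ell y\le1$ and $\varepsilon y/2\le g\le\varepsilon y$. If $\varrho\ge\ell$ and*
$$|F|+y|\partial_yF|\le\tfrac14|\sin\pi a|,\tag{C6}$$
*then $\kappa\le1-\varepsilon^2/2$.*

*Proof.* Suppose not. Then $\|A_1-e^{i\alpha}A_2\|_2\le\varepsilon$ for some real $\alpha$. We use
$$G_1-G=rGUEG_1=rG_1UEG,\qquad\|E\|\,\|G_1\|\le2\varepsilon,\qquad\|(1-B)\Pi\|\le g\ell/a\le\varepsilon/a .$$
Together with $G=1+rGU$, these give, in Hilbert-Schmidt norm,
$$X_1\equiv\frac{\Delta\Pi}n=(1-B)A_1+O(\varepsilon),\qquad X_2\equiv\frac{\Delta^\dagger\Pi}{rn}=(1-B)A_2+O(\varepsilon).$$
Hence
$$\|X_1-e^{i\alpha}X_2\|_2\le C\varepsilon.\tag{C7}$$
Write $\Delta=\|\Delta\|uv^\dagger$ with unit vectors $u,v$. Then
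$$\|X_1\|_2\|X_2\|_2=\frac{\|\Delta\|\,\|\Pi\Delta\Pi\|_2}{rn^2}.\tag{C8}$$

We first bound (C8) from above. Since $n^2\ge\ell/2y\ge\ell^2/2$,
$$\|\Pi\Delta\Pi\|_2\le gn\|G_1\Pi\|_2+2ng\ell/a\le Cgn^2 .$$
As $\|\Delta\|\le1/y$, the product (C8) is at most $C\varepsilon$. With (C7), this gives $\|X_1\|_2\le C\sqrt\varepsilon$, and so $\|(1-B)A_1\|_2\le C\sqrt\varepsilon$. By (C1), $\|(E-ig)A_1\|_2\le Cg\sqrt\varepsilon$.

This estimate yields a lower bound on (C8). Since $\Pi\Delta\Pi$ has rank at most one and $B$ commutes with $\Pi$,
$$\|\Pi\Delta\Pi\|_2\ge|\mathrm{tr}\,\Pi\Delta|=r|\mathrm{tr}\,\Pi GUEG_1\Pi|\ge rn^2g(\kappa-C\sqrt\varepsilon)\ge rn^2g/2 .$$

The ranges of $X_1$ and $X_2$ are spanned by $u$ and $v$, and $|v^\dagger u|=|\mathrm{tr}\,\Delta|/\|\Delta\|$. Therefore
$$\|X_1-e^{i\alpha}X_2\|_2^2\ge2\|X_1\|_2\|X_2\|_2(1-|v^\dagger u|)\ge g\,(\|\Delta\|-|\mathrm{tr}\,\Delta|).$$
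By (C3), (C6) and $y/\sinh y\ge0.85$, the right side is at least $\varepsilon|\sin\pi a|/4$. This contradicts (C7) for small $\varepsilon$. ∎

**Step 3: condition (C6) holds at most scales.** Let $\mathcal K$ be the set of integers $k$ for which $y_k=2^{-k}$ satisfies
$$\max(1/2T,\ \gamma/\varepsilon)\le y_k\le1/2\ell ,$$
and let $J=|\mathcal K|$. Let $F_k$ be the function $F$ for $g=\varepsilon y_k$. Let $\|\cdot\|_k$ be the root mean square over the complex circle $|y-3y_k/2|=y_k$, with $z=e^{-y}$.

By Cauchy's formula, there is $\delta>0$, depending only on $a$, such that $\|F_k\|_k\le2\delta$ implies (C6) on $[y_k,2y_k]$. We show that
$$\mathrm{Prob}\big(\|F_k\|_k>\delta\text{ for at least }J/2\text{ values of }k\big)\le2^{-J/32}.\tag{C9}$$

Represent the phases as $\phi_p=\sum_{j\ge0}\phi_p^{(j)}$ with independent terms. Here $\phi_p^{(0)}$ is uniform and, for $j\ge1$, $\phi_p^{(j)}$ is Cauchy distributed with width $2^{-j}$. Let $\mathbb E_j$ denote conditioning on the terms up to $j$, with $\mathbb E_{-1}=\mathbb E$.

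The coefficient of $z^t$ in $F_k$ is a homogeneous polynomial of degree $t$ in the $e^{i\phi_p}$. As in Lloyd's model [16], $\mathbb E_jF_k$ is therefore $F_k$ evaluated on the partial sums, with $y$ replaced by $y+2^{-j}$. Since $\mathbb EF_k=0$,
$$F_k=\sum_{j\ge0}d_{kj},\qquad d_{kj}=\mathbb E_jF_k-\mathbb E_{j-1}F_k .$$

Condition on the terms before $j$. The variables $\zeta_p=\exp(i\sum_{i'\le j}\phi_p^{(i')})$ are then independent. Each follows the harmonic measure of a point $\zeta_p^0$ of the disc, with $1-|\zeta_p^0|^2\le2^{1-j}$. Apply (A1) with the kick $We^{i\mu\psi}$. The variance and mean over the single variable $\zeta_p$ obey
$$\mathrm{Var}_{\zeta_p}w=1-|w(\zeta_p^0)|^2=\frac{(1-|\zeta_p^0|^2)(1-|\theta|^2)}{|1-\theta\zeta_p^0|^2}\le2^{1-j}\,\mathbb E_{\zeta_p}(\rho_\mu)_{pp}.$$

Since $G_\mu|p\rangle$ is parallel to $\hat f_p$, we have $\sum_p(\rho_\mu)_{pp}\|\psi\hat f_p\|^2=\mathrm{tr}\,\psi^2\rho_\mu$. The Efron-Stein inequality [17] bounds the variance of a function of independent variables by the sum of its mean one-variable variances. With $y'=\mathrm{Re}\,y+2^{-j}$, it bounds the conditional variance by
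$$\mathrm{Var}(\mathrm{tr}\,\psi G_\mu)\le\frac{2^{1-j}g}{4y'^2}\,\mathbb E_{j-1}\mathrm{tr}\,\psi\rho_\mu .$$
Integrate over $\mu$ and use (C2) and (C4). This gives, for every value of the conditioning variables,
$$\mathbb E_{j-1}\|d_{kj}\|_k^2\le C\varepsilon\,2^{-|j-k|}.\tag{C10}$$

Call $(k,j)$ *large* if $\|d_{kj}\|_k>(\delta/12)\,2^{-|j-k|/4}$. By (C10), this has conditional probability at most $C\varepsilon2^{-|j-k|/2}$. Since $\sum_{i\in\mathbb Z}2^{-|i|/4}<12$, every $k$ with $\|F_k\|_k>\delta$ belongs to a large pair.

Let $n_j$ be the number of large pairs with given $j$. If the farthest has $|j-k|=d$, then $n_j\le2d+1$. Hence
$$\mathbb E_{j-1}2^{n_j/8}\le1+C\varepsilon\sum_{k\in\mathcal K}2^{-|j-k|/4}.$$
Iterating over $j$ gives $\mathbb E\,2^{\sum_jn_j/8}\le e^{C\varepsilon J}$. By Markov's inequality, the probability in (C9) is at most $2^{-J/16}e^{C\varepsilon J}$. This proves (C9) for small $\varepsilon$.

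**Step 4: conclusion.** Fix $\varepsilon\le\delta/2$ small enough for Steps 1 to 3. Then $J\ge\log_2[\min(T,N)/\ell]-C$, and $J\ge1$ if the constant $c$ in the theorem is small.

Put $m(y)=\tanh(y/2)\max(\varrho(y),\ell)$. Since $\partial_y\ln\tanh(y/2)=1/\sinh y$, Eq. (C5) shows that $m$ is nondecreasing. If $\|F_k\|_k\le2\delta$, the Lemma gives $\partial_y\ln m\ge\varepsilon^2/(2\sinh y)$ almost everywhere on $[y_k,2y_k]$. Therefore
$$m(y_k)\le e^{-\varepsilon^2/4}\,m(2y_k).$$

At $y=2y_k$, Eq. (C1) gives $\psi_p\ge g/2$ for $p<\ell$, and the resolvent identity gives $\|G_\mu\Pi\|_2\ge(1-2\varepsilon)\|G\Pi\|_2$. So (C4) implies $g\varrho\le C$. Thus $m(2y_k)\le C$ for every $k\in\mathcal K$ and every realization.

Let $\mathcal B$ be the event that $\|F_k\|_k>2\delta$ for at least $J/2$ values of $k$. At $y=1/2T$ we have shown that
$$\tanh(y/2)\,\varrho\le C\big(e^{-\varepsilon^2J/8}+\mathbf 1_{\mathcal B}\big).\tag{C11}$$

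By (A1) and (C2), changing one phase changes each $\|F_k\|_k$ by at most $2\varepsilon\le\delta$. Let $\mathcal B_p$ be the event that $\mathcal B$ occurs for some value of $\phi_p$. It contains $\mathcal B$, is independent of $\phi_p$, and is contained in the event of (C9). Since $\rho_{pp}$ has mean one over $\phi_p$,
$$\mathbb E[\rho_{pp}\mathbf 1_{\mathcal B}]\le\mathrm{Prob}(\mathcal B_p)\le2^{-J/32}.$$

Multiply (C11) by $\varrho=\sum_{p<\ell}\rho_{pp}$ and average. Using $\tanh y\le2\tanh(y/2)$, we obtain
$$\big\langle\mathbb E|\mathrm{tr}\,\Pi U^t|^2\big\rangle_T=\tanh(y)\,\mathbb E\varrho^2\le C\ell\,\big(e^{-\varepsilon^2J/8}+2^{-J/32}\big).$$
The lower bound on $J$ turns this into Eq. (9). ∎
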